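\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}

\title{When the Tur\'an number of Berge-$F$ exceeds\\ the number of cliques in $F$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, a \textit{Berge-$F$} is a hypergraph whose hyperedges can be matched with the edges of $F$ so that each hyperedge contains its edge. Let $ex_r(n,F)$ be the largest size of an $n$-vertex $r$-uniform hypergraph without a Berge-$F$, and let $ex(n,K_r,F)$ be the largest number of $r$-cliques in an $n$-vertex $F$-free graph. Gerbner conjectured that these numbers are equal if $\chi(F)>r$ and $n$ is large, and he proved this for $r\le 4$.

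We disprove the conjecture for every $r\ge 6$. More precisely, for $r\ge3$ and $b\ge1$ with $(r,b)\ne(5,1)$, we show that it holds for all graphs of chromatic number $r+b$ if and only if
$$r\le b\,(2^{b+2}-b-3).$$
Above this threshold, for every $\ell\ge1$ we construct a graph $F$ of chromatic number $r+b$ such that $ex_r(n,F)=ex(n,K_r,F)+\ell$ for all large $n$.
\end{abstract}

\noindent
{\bf Keywords:} Tur\'an number, Berge hypergraph, generalized Tur\'an problem

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C65

\section{Introduction}

Exact results are rare in the Tur\'an theory of hypergraphs, so it is useful to know when a hypergraph problem is equivalent to a problem about graphs. We study this question for Berge hypergraphs.

Following Gerbner and Palmer \cite{gp1}, we call a hypergraph a \textit{Berge-$F$} if its hyperedges can be listed without repetition as $h_e$, $e\in E(F)$, with $e\subseteq h_e$ for every edge $e$ of a copy of the graph $F$. A hypergraph is \textit{Berge-$F$-free} if none of its subhypergraphs is a Berge-$F$.

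\begin{defn}
We write $ex_r(n,F)$ for the largest number of hyperedges in a Berge-$F$-free $r$-uniform hypergraph on $n$ vertices. We write $N(K_r,G)$ for the number of $r$-cliques in a graph $G$, and $ex(n,K_r,F)$ for the maximum of $N(K_r,G)$ over $F$-free graphs $G$ on $n$ vertices.
\end{defn}

The $r$-cliques of an $F$-free graph form a Berge-$F$-free hypergraph. Gerbner, Methuku and Vizer \cite{GMV} found a method for showing that this construction cannot be improved much. They use Hall's theorem to pass from the hypergraph to $F$-free graphs, so that each hyperedge is either a clique of a graph or is charged to an edge. The two kinds of hyperedges then compete for the same edges, and an edge is better spent on cliques if it can lie in enough of them. In this way they obtained the asymptotics of $ex_3(n,K_{2,t})$ for $t\ge7$.

If $\chi(F)>r$, then almost every edge of an extremal graph lies in $\Theta(n^{r-2})$ cliques, and Gerbner \cite{G} conjectured that the clique construction is exactly optimal. Our main goal is to disprove this conjecture and to find the range of parameters in which it fails. The method of \cite{GMV} shows that any excess over $ex(n,K_r,F)$ must be charged to edges lying in few cliques. We construct graphs $F$ whose extremal graphs have room for exactly $\ell$ such edges, and we turn each of them into an additional hyperedge.

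\subsubsection*{Structure of the paper and notation}
Section \ref{history} reviews earlier work, and Section \ref{results} contains our results. In Section \ref{reduction} we reduce the problem to graphs and treat the range in which the conjecture is true. The counterexamples are in Section \ref{counter}. We close with some open questions.

Hypergraphs have no repeated hyperedges, and $[q]=\{1,\dots,q\}$. The balanced complete $q$-partite graph on $n$ vertices is $T_q(n)$. In asymptotic notation $n$ tends to infinity while $r$ and $F$ are fixed.

\section{History, known results}\label{history}

The systematic study of $ex(n,K_r,F)$ was started by Alon and Shikhelman \cite{AS}. They showed that $ex(n,K_r,F)=N(K_r,T_q(n))+o(n^r)$ if $\chi(F)=q+1>r$. For $F=K_{q+1}$ there is no error term, by a theorem of Zykov \cite{Z}. We need the following stability theorem of Ma and Qiu.

\begin{thm}[\cite{MQ}]\label{stability}
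Let $\chi(F)=q+1>r\ge2$. If $G$ is an $n$-vertex $F$-free graph with $N(K_r,G)\ge N(K_r,T_q(n))-o(n^r)$, then $G$ differs from a copy of $T_q(n)$ in $o(n^2)$ pairs.
\end{thm}

\subsection{Berge hypergraphs and cliques}

Gerbner and Palmer gave the basic comparison between the two functions.

\begin{thm}[\cite{gp2}]\label{sandwich}
For every graph $F$ and $r\ge2$, we have
$$ex(n,K_r,F)\le ex_r(n,F)\le ex(n,K_r,F)+ex(n,F).$$
\end{thm}

After the work of Gerbner, Methuku and Vizer \cite{GMV}, the upper bound was sharpened to a lemma on red-blue graphs by Gerbner, Methuku and Palmer \cite{GMP} and independently by F\"uredi, Kostochka and Luo \cite{FKL}. A theorem of Pikhurko \cite{P} implies that the lower bound is exact for large $n$ when $F$ is a clique on more than $r$ vertices. Gerbner proposed the following extension.

\begin{conjecture}[\cite{G}]\label{conj}
If $\chi(F)>r$, then $ex_r(n,F)=ex(n,K_r,F)$ for all sufficiently large $n$.
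\end{conjecture}

To our knowledge, his results are the strongest known on this problem.

\begin{thm}[\cite{G}]\label{gerbner}
If $\chi(F)>r\ge3$, then $ex_r(n,F)=ex(n,K_r,F)+O(1)$. Conjecture \ref{conj} holds if $r\le4$, if $\chi(F)$ is large enough in terms of $r$, or if $F$ has a vertex whose deletion lowers the chromatic number.
\end{thm}

\noindent
Theorem \ref{main} below shows that the term $O(1)$ cannot be removed. In general it cannot even be bounded in terms of $r$ and $\chi(F)$.

\section{Our results}\label{results}

\subsection{A general theorem}

Our first result allows us to impose many local conditions on a nearly $q$-partite graph by forbidding a single graph.

\begin{defn}
Fix $q$. A \emph{labeled graph} is a graph together with a partition of its vertices into classes $V_0,V_1,\dots,V_q$, which may be empty and may contain edges. A labeled graph $P$ \emph{occurs} in a labeled graph $G$ if there are a permutation $\pi$ of $[q]$ and an injective edge-preserving map $\phi:V(P)\to V(G)$ with
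$$\phi(V_0(P))\subseteq V_0(G)\quad\text{and}\quad \phi(V_i(P))\subseteq V_0(G)\cup V_{\pi(i)}(G)\ \text{ for }i\in[q].$$
We call $G$ \emph{$D$-sparse} if $|V_0|\le D$ and $G[V_i]$ has maximum degree at most $D$ for every $i\in[q]$. We call $G$ \emph{$f$-rich} if for every $i\in[q]$ we have $|V_i|\ge f$, each vertex of $V_0$ has at least $f$ neighbors in $V_i$, and each set of at most $f$ vertices outside $V_0\cup V_i$ has at least $f$ common neighbors in $V_i$.
\end{defn}

\begin{thm}\label{general}
Let $q\ge4$ and $D\ge1$, and let $\cP$ be a finite nonempty family of labeled graphs, each of chromatic number at most $q$. There is a graph $F$ with the following properties.

\vspace{1mm}

(a) If a $D$-sparse labeled graph $G$ contains $F$, then a member of $\cP$ occurs in $G$.

\vspace{1mm}

(b) If a member of $\cP$ occurs in a $|V(F)|$-rich labeled graph $G$, then $G$ contains $F$.
\end{thm}

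Describing a forbidden graph by the pieces it leaves in the classes of a Tur\'an graph is an idea of Simonovits \cite{S}; see also the forbidden schemes of Xu \cite{X}. In Theorem \ref{general} the pieces are prescribed. Its proof uses coloring gadgets of a standard kind; see e.g.\ \cite{DS} for realizing prescribed sets of colorings.

\subsection{The range of validity of Conjecture \ref{conj}}

For $b\ge1$ let
$$h(b)=b\,(2^{b+2}-b-3).$$
This function is increasing, and its first values are $4,22,78,228$. Our main result is the following.

\begin{thm}\label{main}
Let $b\ge1$ and $r>h(b)$, with $(r,b)\ne(5,1)$. For every $\ell\ge1$ there is a graph $F$ with $\chi(F)=r+b$ such that for all sufficiently large $n$,
$$ex_r(n,F)=ex(n,K_r,F)+\ell.$$
\end{thm}

The condition $r>h(b)$ is best possible.

\begin{thm}\label{positive}
Let $b\ge1$ and $3\le r\le h(b)$. If $\chi(F)=r+b$, then $ex_r(n,F)=ex(n,K_r,F)$ for all sufficiently large $n$.
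\end{thm}

\begin{rem}
Theorem \ref{positive} rests on an argument of Gerbner \cite{G}. He showed that a counterexample must satisfy an inequality, which is $\alpha\ge\beta$ in the notation below, and he ruled it out for $r\le4$ and for large $\chi(F)$. We solve this inequality in Lemma \ref{numbers}. Theorem \ref{main} shows that counterexamples exist whenever it holds strictly.
\end{rem}

The two theorems immediately give the following.

\begin{cor}
Conjecture \ref{conj} is false for every $r\ge6$. For such $r$, it holds for all graphs of chromatic number $r+b$ if and only if $b\ge b_0(r)$, where
$$b_0(r)=\min\{b:h(b)\ge r\}=\log_2r-\log_2\log_2r+O(1).$$
\end{cor}

\section{Proofs of the results about equality}\label{reduction}

Fix $r\ge3$ and $b\ge1$, and put
$$q=r+b-1,\qquad m=b+2,\qquad \nu=n/q,\qquad t(n)=N(K_r,T_q(n)).$$
Note that $q-m=r-3$. Let $\sigma(x_1,\dots,x_q)$ be the elementary symmetric polynomial of degree $r-1$. Let $x^*$ be the vector whose first $m$ coordinates are $1/2$ and whose other $r-3$ coordinates are $1$. Finally, let
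$$\alpha=\sigma(x^*),\qquad \beta=\binom{q-1}{r-1},\qquad \gamma=\binom{q-1}{r-2}.$$
On $[0,1]^q$ every partial derivative of $\sigma$ lies between $0$ and $\gamma$. For fixed $k$ we have
\begin{equation}\label{increment}
t(n-k)=t(n)-(k\beta+o(1))\nu^{r-1}.
\end{equation}
Throughout this section $F$ is a graph with $\chi(F)=q+1$.

\subsection{Thin edges and nearly extremal graphs}

We call an edge of a graph $G$ \textit{thin} if it lies in fewer than $\binom r2$ copies of $K_r$. Let $\tau(G)$ be the number of thin edges. The next lemma is the form in which we use the idea of \cite{GMV}. The matching argument in its proof is that of \cite{GMP}; see also \cite{FKL}.

\begin{lemma}\label{thin}
For every $n$ there is an $n$-vertex $F$-free graph $G$ with
$$ex_r(n,F)\le N(K_r,G)+\tau(G).$$
\end{lemma}

\begin{proof}
Let $\cH$ be an extremal hypergraph. Join each hyperedge to the pairs it contains, and take a largest matching in this bipartite graph. The matched pairs form a graph $G$. It is $F$-free, since the partners of the edges of a copy of $F$ would form a Berge-$F$.

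Let $\cH'$ consist of the unmatched hyperedges and all hyperedges that can be reached from them by alternating paths. There is no augmenting path, so every pair contained in a member of $\cH'$ is matched, and its partner belongs to $\cH'$. Color an edge of $G$ red if its partner is in $\cH'$, and blue otherwise. Then each member of $\cH'$ spans a red $K_r$, and $|\cH\setminus\cH'|$ is the number of blue edges.

A blue edge that is not thin lies in at least $\binom r2$ copies of $K_r$, and each copy has $\binom r2$ edges. So the number of these edges is at most the number of copies of $K_r$ containing a blue edge. Hence $|\cH|\le N(K_r,G)+\tau(G)$.
\end{proof}

We now consider sequences $G=G_n$ of $n$-vertex $F$-free graphs, where $n$ runs through an infinite set. Suppose first that $N(K_r,G)\ge ex(n,K_r,F)-o(n^r)$. Choose a partition $A_1,\dots,A_q$ of $V(G)$ with as many edges between different parts as possible. We call the remaining edges \textit{inner}.

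Since $ex(n,K_r,F)\ge t(n)$, Theorem \ref{stability} shows that $G$ has $e(T_q(n))+o(n^2)$ edges, of which $o(n^2)$ are inner. It follows that $|A_i|=\nu+o(n)$ for every $i$, and that only $o(n^2)$ pairs between different parts are non-edges. For a vertex $v$ define $x(v)\in[0,1]^q$ by $x_i(v)=|N(v)\cap A_i|/|A_i|$. Counting cliques in neighborhoods gives the first two of the following facts, and averaging gives the third.

\begin{itemize}
\item[(F1)] Every vertex $v$ lies in $(\sigma(x(v))+o(1))\nu^{r-1}$ copies of $K_r$, uniformly in $v$.
\item[(F2)] If the ends of an edge have $\Omega(n)$ common neighbors in each of $r-2$ parts, then the edge lies in $\Omega(n^{r-2})$ copies of $K_r$. In particular it is not thin for large $n$.
\item[(F3)] There is $\varepsilon=\varepsilon(n)\to0$ such that all but $o(n)$ vertices have at most $\varepsilon n$ non-neighbors outside their own part. We call these vertices \textit{typical}.
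\end{itemize}

As $q-2\ge r-2$, no edge between typical vertices is thin. Thus $\tau(G)=o(n^2)$.

We call the sequence \textit{nearly extremal} if $N(K_r,G)\ge ex(n,K_r,F)-o(n^{r-1})$. The graphs given by Lemma \ref{thin} are nearly extremal. Indeed, they satisfy $N(K_r,G)\ge ex(n,K_r,F)-\tau(G)$ by Theorem \ref{sandwich}. The bound $\tau(G)\le n^2$ shows that the discussion above applies, and therefore $\tau(G)=o(n^2)=o(n^{r-1})$.

The next lemma is a standard symmetrization, also used in \cite{G}.

\begin{lemma}\label{degree}
In a nearly extremal sequence, $\sigma(x(v))\ge\beta-o(1)$ uniformly in $v$. Moreover, vertices of inner degree $o(n)$ have $o(n)$ non-neighbors outside their own part.
\end{lemma}

\begin{proof}
Take a set $S$ of $|V(F)|$ typical vertices in $A_1\setminus\{v\}$. Delete the edges at $v$, and join $v$ to all common neighbors of $S$ in $G-v$. A copy of $F$ in the new graph must contain $v$, so it misses a vertex of $S$. That vertex could replace $v$, giving a copy in $G$. Hence the new graph is $F$-free.

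The new neighborhood of $v$ contains all but $o(n)$ vertices of $A_2\cup\dots\cup A_q$, so $v$ now lies in at least $(\beta-o(1))\nu^{r-1}$ copies of $K_r$. The total number of copies can have grown by at most $o(n^{r-1})$, and (F1) gives the first assertion.

On the face $x_i=0$ of $[0,1]^q$ we have $\sigma\le\beta$, with equality only if all other coordinates are $1$. The second assertion follows by compactness.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}

We first compare $\alpha$ and $\beta$.

\begin{lemma}\label{numbers}
If $r\le h(b)$, then $\alpha<\beta$. If $r>h(b)$, then $\alpha>\beta$, except that $\alpha=\beta$ for $(r,b)=(5,1)$.
\end{lemma}

\begin{proof}
Each monomial of $\sigma$ omits $b$ variables. So $2^m\alpha$ is the coefficient of $X^b$ in $(1+2X)^m(1+X)^{q-m}$. Writing $1+2X=(1+X)+X$, we get
$$2^m\alpha=\sum_{j=0}^b\binom mj\binom{q-j}{b-j}.$$
Since $\beta=\binom{q-1}{b-1}$, this gives
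$$\frac{b2^m\alpha}{\beta}=q+mb+\sum_{j=2}^b\theta_j(q),\qquad\text{where}\qquad \theta_j(q)=b\binom mj\prod_{i=1}^{j-1}\frac{b-i}{q-i}.$$
Put $R=b(2^m-m)=h(b)+b$. Then $\alpha-\beta$ has the sign of
$$g(q)=q-R+\sum_{j=2}^b\theta_j(q).$$
The condition $r>h(b)$ is equivalent to $q\ge R$. In that case $g(q)\ge0$, with equality exactly when $b=1$ and $q=r=5$.

It remains to show that $g(q)<0$ for $m\le q\le R-1$. This is clear for $b=1$, so let $b\ge2$. Each $\theta_j$ is log-convex on $[m,\infty)$, so $g$ is convex there and it suffices to check the two endpoints. For $q=m$ we have $r=3$ and $\alpha=\frac14\binom m2<\binom{m-1}2=\beta$.

For $q=R-1$ we have $q-i\ge h(b)$ whenever $i\le b-1$. Hence
$$\theta_2(q)\le\frac{(b+2)(b^2-1)}{2(2^{b+2}-b-3)}<\frac45.$$
Indeed, the fraction equals $6/11$, $10/13$ and $15/19$ for $b=2,3,4$. When $b\ge4$ increases by one, its numerator at most doubles and its denominator at least doubles. Also, $h(b)\ge2b^2$, so for $2\le j<b$,
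$$\frac{\theta_{j+1}(q)}{\theta_j(q)}=\frac{m-j}{j+1}\cdot\frac{b-j}{q-j}\le\frac{b^2}{3h(b)}\le\frac16.$$
Thus $g(R-1)<-1+\frac45\cdot\frac65<0$.
\end{proof}

Now let $r\le h(b)$. By Theorem \ref{sandwich}, it is enough to show that the graph in Lemma \ref{thin} has no thin edge for large $n$. Suppose that it has a thin edge $uv$ for infinitely many $n$. Passing to a subsequence, we may assume that $x(u)\to x$ and $x(v)\to y$.

By (F2), the inequality $x_i+y_i>1$ holds for at most $r-3$ indices. So we may assume that $x_i+y_i\le1$ for all $i\le m$, and by symmetry that $x_1+\dots+x_m\le m/2$. By Maclaurin's inequality, the elementary symmetric polynomial of degree $j$ in $x_1,\dots,x_m$ is at most $\binom mj2^{-j}$. The other coordinates are at most $1$, so $\sigma(x)\le\sigma(x^*)=\alpha<\beta$. This contradicts Lemma \ref{degree}. \qed

\section{Proofs of the results about counterexamples}\label{counter}

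\subsection{Proof of Theorem \ref{general}}

List the members of $\cP$ as $P_1,\dots,P_p$ on disjoint vertex sets, repeating a member if necessary so that $p\ge3$ is odd. Fix a proper coloring $\kappa$ of their union with colors from $[q]$. For a vertex $x$ of the union, let $\lambda(x)\in\{0,\dots,q\}$ be the index of its class.

We build an auxiliary graph $Q$, starting with a clique $a_1,\dots,a_q$. Every further vertex gets a \textit{list}, which is a subset of $[q]$, and is joined to $a_i$ exactly when $i$ is not in its list.

\begin{itemize}
\item For $j\in[p]$, add a vertex $y_j$ with list $\{1,2\}$, a vertex $y_j'$ with list $\{1,3,4\}$, and the edge $y_jy_j'$. Add the cycle $y_1'y_2'\dots y_p'$.
\item For $j\in[p]$, $x\in V(P_j)$ and $i\in[q]\setminus\{\lambda(x)\}$, choose a color $c(x,i)\in[q]\setminus\{2,i,\kappa(x)\}$. Add a vertex $z_{x,i}$ with list $\{2,c(x,i)\}$, a vertex $z'_{x,i}$ with list $\{i,c(x,i)\}$, and the path $y_jz_{x,i}z'_{x,i}$.
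\end{itemize}

To obtain $F$, replace each vertex $a$ of $Q$ by an independent set $I(a)$ of size $(q+1)D+1$, and each edge by a complete bipartite graph. Then add $P_1,\dots,P_p$, and join each of their vertices $x$ to all vertices of $I(z'_{x,i})$, for every $i\in[q]\setminus\{\lambda(x)\}$.

\begin{clm}\label{forced}
In every proper $q$-coloring of $Q$ in which each $a_i$ has color $i$, there is $j$ such that every vertex $z'_{x,i}$ with $x\in V(P_j)$ has color $i$.
\end{clm}

\begin{proof}
Every vertex outside the clique has a color from its list. If all the $y_j$ had color $1$, the odd cycle would be colored with $3$ and $4$. So some $y_j$ has color $2$. For $x\in V(P_j)$ this forces the color $c(x,i)$ on $z_{x,i}$, and then the color $i$ on $z'_{x,i}$.
\end{proof}

\begin{clm}\label{available}
For every $j$, the graph $F-V(P_j)$ has a proper $q$-coloring in which every set $I(z'_{x,i})$ with $x\in V(P_j)$ has color $i$.
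\end{clm}

\begin{proof}
Give $a_i$ color $i$, give $y_j$ color $2$, and give $y_j'$ color $1$. For $k\ne j$ give $y_k$ color $1$, and color the remaining path of the cycle alternately with $3$ and $4$. Color the pair $(z_{x,i},z'_{x,i})$ with $(c(x,i),i)$ if $x\in V(P_j)$, and with $(2,c(x,i))$ otherwise. This is a proper coloring of $Q$. Give each set $I(a)$ the color of $a$, and color $P_k$ by $\kappa$ for $k\ne j$. The result is proper because $c(x,i)\ne\kappa(x)$.
\end{proof}

We prove (a). Fix a copy of $F$ in a $D$-sparse graph $G$. Each set $I(a)$ has more than $D$ vertices in some class $V_i$ with $i\in[q]$. Give $a$ one such color $i$. Adjacent vertices of $Q$ get different colors, as $G[V_i]$ has maximum degree at most $D$. After renumbering $V_1,\dots,V_q$, each $a_i$ has color $i$.

Take $j$ from Claim \ref{forced}. A vertex $x$ of $P_j$ has more than $D$ neighbors in $V_i$ for every $i\in[q]\setminus\{\lambda(x)\}$, so it lies in none of these classes. Thus $x\in V_0\cup V_{\lambda(x)}$, and $P_j$ occurs in $G$.

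We prove (b). Let $f=|V(F)|$, and let $\phi$ be an occurrence of $P_j$ in an $f$-rich graph $G$. We may assume that $\pi$ is the identity. Take the coloring from Claim \ref{available}. We extend $\phi$ one vertex at a time, sending vertices of color $i$ into $V_i$.

Start with the sets $I(z'_{x,i})$ for $x\in V(P_j)$. Their union is independent, so the only embedded neighbor of a vertex of $I(z'_{x,i})$ is $x$. Since $\phi(x)\notin V_i$, it has at least $f$ neighbors in $V_i$, and one of them is unused. The remaining vertices of $F$ have no neighbor in $P_j$. When we reach such a vertex of color $i$, its embedded neighbors therefore lie outside $V_0\cup V_i$, and they have an unused common neighbor in $V_i$. This completes the embedding. \qed

\subsection{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{reduction}. The assumptions give $q\ge r\ge6$, and Lemma \ref{numbers} gives $\alpha>\beta$. Put
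$$s=3\ell,\qquad d=s+1,\qquad L=2q(s+3)^2.$$
We call a labeled graph a \textit{model} if $V_0$ is partitioned into sets $U$ and $W$, with $|U|=2\ell$ and $|W|=\ell$, so that the following hold.

\begin{itemize}
\item[(M1)] Each of $V_1,\dots,V_m$ induces a graph of maximum degree at most $d$, and each of $V_{m+1},\dots,V_q$ is independent.
\item[(M2)] No vertex of $V_0$ is adjacent to both ends of an edge inside a class $V_i$, $i\in[q]$.
\item[(M3)] No vertex of $V_1\cup\dots\cup V_m$ has neighbors in both $U$ and $W$.
\item[(M4)] The edges between $U$ and $W$ form a matching, possibly empty.
\end{itemize}

Let $\cP$ be the family of all labeled graphs, up to isomorphism, that have at most $L$ vertices, have chromatic number at most $q$, and occur in no model. A model has $|V_0|=s$, so among any $s+1$ disjoint subgraphs of a model, one avoids $V_0$. Hence $\cP$ contains the following labeled graphs.

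\begin{itemize}
\item[(P1)] $s+1$ isolated vertices in $V_0$.
\item[(P2)] $s+1$ disjoint copies of $K_{1,d+1}$ in $V_1$.
\item[(P3)] $s+1$ disjoint edges in each of $V_1,\dots,V_{m+1}$.
\item[(P4)] $s+1$ disjoint edges in $V_1$, and a vertex of $V_0$ joined to all their ends.
\end{itemize}

Let $F$ be the graph that Theorem \ref{general} gives for $\cP$ and $D=d$, and let $f=|V(F)|$. Models are $d$-sparse, so \textit{every model is $F$-free}. Any $q$-partite graph becomes a model when $s$ isolated vertices are added, so $\chi(F)>q$. A complete $(q+1)$-partite graph with large classes $V_0,\dots,V_q$ is $f$-rich, and (P1) occurs in it, so it contains $F$. Thus $\chi(F)=q+1=r+b$.

We first describe a model with many cliques. Take $T_q(n-s)$ with classes $V_1,\dots,V_q$. For $i\le m$, place $\lfloor |V_i|/(2d)\rfloor$ disjoint copies of $K_{d,d}$ in $V_i$. Add the sets $U$ and $W$. Join $U$ to one side of each copy and $W$ to the other side, and join $U\cup W$ to $V_{m+1}\cup\dots\cup V_q$.

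Each vertex of $U\cup W$ lies in $(\alpha+o(1))\nu^{r-1}$ copies of $K_r$. There are $(md/2+o(1))\nu$ edges inside the classes. Each of them lies in $(\gamma+o(1))\nu^{r-2}$ copies of $K_r$ whose other vertices come from distinct other classes among $V_1,\dots,V_q$. Using \eqref{increment}, we obtain
\begin{equation}\label{lower}
ex(n,K_r,F)\ge t(n)+\left(\frac{\gamma md}{2}+s(\alpha-\beta)-o(1)\right)\nu^{r-1}.
\end{equation}

The main step is to show that this bound forces the structure of a model.

\begin{lemma}\label{structure}
Every nearly extremal sequence of $F$-free graphs has an infinite subsequence whose members can be labeled as models in which every thin edge joins $U$ to $W$.
\end{lemma}

\begin{proof}
We pass to subsequences as needed and assume that $n$ is large. Take the partition $A_1,\dots,A_q$ from Section \ref{reduction}. Let $v_1,\dots,v_{s+1}$ be vertices with the $s+1$ largest inner degrees, in non-increasing order. We may assume that their inner degrees divided by $n$ converge, and that the vectors $x(v_j)$ converge. Let $V_0=\{v_1,\dots,v_k\}$ consist of those for which the first limit is positive, and put $V_i=A_i\setminus V_0$. For $u\in V_0$ write $x^u=\lim x(u)$.

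By the choice of the partition, a vertex has at least as many neighbors in each other part as in its own. So each vertex of $V_0$ has $\Omega(n)$ neighbors in every part. By (F3), the labeled subgraph induced by $V_0$ and the typical vertices is $f$-rich. Since it is $F$-free, (P1) does not occur in it, and so $k\le s$.

All vertices outside $V_0$ have inner degree at most that of $v_{k+1}$, which is $o(n)$. By Lemma \ref{degree}, they have $o(n)$ non-neighbors outside their own part, uniformly. Therefore $G$ itself is $f$-rich, and \textit{no member of $\cP$ occurs in $G$}.

\begin{clm}\label{densities}
After renumbering $V_1,\dots,V_q$, we have $k=s$, each of $V_1,\dots,V_m$ contains an edge, and $x^u=x^*$ for every $u\in V_0$.
\end{clm}

\begin{proof}
Let $e(V_i)$ denote the number of edges inside $V_i$. For $i\in[q]$, any bounded set of vertices of $V_i$ meets $o(n)$ of these edges. By (P2), a maximal family of disjoint copies of $K_{1,d+1}$ in $V_i$ has at most $s$ members. Deleting their vertices from $G[V_i]$ leaves a graph of maximum degree at most $d$. So we may assume that
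$$\frac{e(V_i)}{\nu}\longrightarrow d\left(\frac12-\eta_i\right),\qquad\text{where } 0\le\eta_i\le\frac12.$$
If $\eta_i<1/2$, then no bounded set covers the edges inside $V_i$, so $V_i$ contains $s+1$ disjoint edges. By (P3) this happens for at most $m$ indices. Renumber so that $\eta_i=1/2$ for $i>m$, and put $\eta=\eta_1+\dots+\eta_m$.

Let $u\in V_0$ and $i\in[q]$. By (P4), a maximal matching in $N(u)\cap V_i$ has at most $s$ edges. Delete its vertices and those of the stars above from $G[V_i]$. Every remaining edge has an end outside $N(u)$, and the remaining degrees are at most $d$. Thus $e(V_i)\le d|V_i\setminus N(u)|+o(n)$, which gives $x^u_i\le1/2+\eta_i$. By the bound on the partial derivatives of $\sigma$,
\begin{equation}\label{apex}
\sigma(x^u)\le\alpha+\gamma\eta.
\end{equation}

Now we count the copies of $K_r$ in $G-V_0$. At most $t(n-k)$ of them contain no inner edge, by Zykov's theorem. At most $(\gamma d(m/2-\eta)+o(1))\nu^{r-1}$ contain exactly one inner edge. There are $O(n)$ inner edges in $G-V_0$, so $O(n^{r-2})$ copies contain two disjoint inner edges. The inner degrees are $o(n)$, so $o(n^{r-1})$ copies contain two intersecting inner edges. Adding the copies that meet $V_0$, and using (F1) and \eqref{increment}, we get
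$$N(K_r,G)\le t(n)+\left(\gamma d\left(\frac m2-\eta\right)+\sum_{u\in V_0}(\sigma(x^u)-\beta)+o(1)\right)\nu^{r-1}.$$
Since the sequence is nearly extremal, \eqref{lower} and \eqref{apex} give
\begin{equation}\label{compare}
s(\alpha-\beta)+d\gamma\eta\le\sum_{u\in V_0}(\sigma(x^u)-\beta)\le k(\alpha-\beta)+k\gamma\eta.
\end{equation}
Here $\alpha>\beta$ and $k\le s<d$, so $k=s$ and $\eta=0$. In particular $V_1,\dots,V_m$ contain edges, and $x^u\le x^*$ coordinatewise. Equality in \eqref{compare} forces $\sigma(x^u)=\alpha$ for every $u$. As $\sigma$ is monotone and all its partial derivatives at $x^*$ are positive, we conclude that $x^u=x^*$.
\end{proof}

\begin{clm}\label{ismodel}
$G$ is a model.
\end{clm}

\begin{proof}
Define an auxiliary graph $\Gamma$ on $V_0$ by joining two vertices if they have a common neighbor in $V_1\cup\dots\cup V_m$. Each vertex of $V_0$ has $(1/2+o(1))|V_1|$ neighbors in $V_1$. So $\Gamma$ has no independent set of size three, and hence has at most two components.

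Let $B$ be the subgraph of $G$ consisting of the vertices of $V_0$, one edge inside each of $V_1,\dots,V_m$, and, for every edge $uv$ of $\Gamma$, one path $uzv$ with $z\in V_1\cup\dots\cup V_m$. The set $V_0$ is independent in $B$, and the edges of $B-V_0$ form a matching. Thus $\chi(B)\le3$.

Let $Y$ be a subgraph of $G$ which is empty, a triangle, or a star with at most $d+1$ edges. Let $P=B\cup Y$, with the labels inherited from $G$. Then
$$|V(P)|\le s+2m+\binom s2+d+2\le L.$$
At most two vertices cover the edges of $Y$, and giving them new colors shows that $\chi(P)\le5\le q$. As $P$ occurs in $G$, it is not in $\cP$. So it occurs in some model $M$, say by $\phi$ and $\pi$.

Since $|V_0(P)|=s$, the map $\phi$ sends $V_0(P)$ onto $V_0(M)$. By injectivity, it sends $V_i(P)$ into $V_{\pi(i)}(M)$ for every $i\in[q]$. Each of the first $m$ classes of $P$ contains an edge, so (M1) gives $\pi([m])=[m]$. By (M3), no edge of $\Gamma$ joins the preimages of $U(M)$ and $W(M)$. These preimages must therefore be the two components of $\Gamma$. Call the component of size $2\ell$ the set $U$, and the other one $W$. These sets do not depend on $Y$.

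With this partition $G$ satisfies (M3), by the definition of $\Gamma$. A violation of (M1), (M2) or (M4) in $G$ is witnessed by a triangle or a star with at most $d+1$ edges. If we take this witness as $Y$, its image under $\phi$ violates the same condition in $M$, which is impossible.
\end{proof}

It remains to locate the thin edges. If an edge has at most one end in $V_0$, then its ends have $\Omega(n)$ common neighbors in each of at least $q-2\ge r-2$ classes. By (F2) it is not thin.

Consider an edge $uu'$ inside $U$, and fix $w\in W$. Each of $u,u',w$ has $(1/2+o(1))|V_1|$ neighbors in $V_1$, and by (M3) those of $u$ and $u'$ avoid those of $w$. So $u$ and $u'$ have $\Omega(n)$ common neighbors in $V_1$. By Claim \ref{densities} the same holds in each of the $r-3$ classes $V_{m+1},\dots,V_q$. Again (F2) shows that the edge is not thin. The same argument applies to edges inside $W$, and the lemma follows.
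\end{proof}

We can now finish the proof of the theorem. Suppose that $ex_r(n,F)>ex(n,K_r,F)+\ell$ for infinitely many $n$. For these $n$, the graphs given by Lemma \ref{thin} form a nearly extremal sequence with $\tau(G)>\ell$. But Lemma \ref{structure} and (M4) give $\tau(G)\le|W|=\ell$ along a subsequence, a contradiction.

Suppose next that $ex_r(n,F)<ex(n,K_r,F)+\ell$ for infinitely many $n$. By Lemma \ref{structure}, for some such $n$ there is an $n$-vertex model $G$ with nonempty classes and $N(K_r,G)=ex(n,K_r,F)$.

No copy of $K_r$ in $G$ contains an edge between $U$ and $W$. Indeed, a clique containing such an edge has no third vertex in $V_0$ by (M4), no vertex in $V_1\cup\dots\cup V_m$ by (M3), and at most one vertex in each of the remaining $r-3$ classes by (M1). So it has at most $r-1$ vertices.

Write $U=\{u_1,u_1',\dots,u_\ell,u_\ell'\}$ and $W=\{w_1,\dots,w_\ell\}$. Let $Z$ consist of one vertex from each of $V_{m+1},\dots,V_q$. Let $\cH$ consist of the $r$-cliques of $G$ together with the $r$-sets
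$$E_j=\{u_j,u_j',w_j\}\cup Z,\qquad j\in[\ell].$$
By (M4) no $E_j$ is a clique of $G$, so $|\cH|=ex(n,K_r,F)+\ell$.

We show that $\cH$ is Berge-$F$-free. Form $G^+$ from $G$ by deleting the edges between $U$ and $W$, adding all pairs inside $U$, and adding, for each $i>m$, all pairs with exactly one end in $V_i$. This graph is a model, and it remains a model after any matching between $U$ and $W$ is added.

Every pair in an $r$-clique of $G$ is an edge of $G^+$. So is every pair in $E_j$, except $u_jw_j$ and $u_j'w_j$. In a Berge-$F$, each $E_j$ represents at most one edge of $F$. The copy of $F$ would therefore lie in the union of $G^+$ and a matching between $U$ and $W$. This is impossible, as models are $F$-free. Hence $ex_r(n,F)\ge|\cH|=ex(n,K_r,F)+\ell$, and this contradiction completes the proof. \qed

\section{Remarks}

We end with the questions that our results leave open.

\vspace{2mm}

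$\bullet$ Theorems \ref{main} and \ref{positive} decide Conjecture \ref{conj} for every pair $(r,\chi(F))$ except $(5,6)$, which we have not settled. In that case $\alpha=\beta$. The exceptional vertices of our construction then gain nothing in the term of order $n^{r-1}$, and \eqref{compare} no longer forces them to be present. Does the conjecture hold for $r=5$ and $\chi(F)=6$?

\vspace{2mm}

$\bullet$ The graphs in Theorem \ref{main} are very large, and we made no attempt to reduce their size. It would be interesting to find a small counterexample for $r=6$. By Theorem \ref{gerbner}, deleting one vertex from it cannot lower its chromatic number.

\vspace{2mm}

$\bullet$ For $\chi(F)>r$ the difference $ex_r(n,F)-ex(n,K_r,F)$ is bounded, and in our examples it is eventually constant. Is it eventually constant, or at least eventually periodic, for every such $F$?

\begin{thebibliography}{99}

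\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \textit{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{DS} Z. Dvo\v{r}\'ak and J. M. Swart. A note on extendable sets of colorings and rooted minors. arXiv:2504.07764.

\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo. Avoiding long Berge cycles. \textit{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{G} D. Gerbner. On non-degenerate Berge-Tur\'an problems. \textit{Graphs Combin.} 40 (2024); arXiv:2301.01137.

\bibitem{GMP} D. Gerbner, A. Methuku and C. Palmer. General lemmas for Berge-Tur\'an hypergraph problems. \textit{European J. Combin.} 86 (2020), 103082.

\bibitem{GMV} D. Gerbner, A. Methuku and M. Vizer. Asymptotics for the Tur\'an number of Berge-$K_{2,t}$. \textit{J. Combin. Theory Ser. B} 137 (2019), 264--290.

\bibitem{gp1} D. Gerbner and C. Palmer. Extremal results for Berge hypergraphs. \textit{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

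\bibitem{gp2} D. Gerbner and C. Palmer. Counting copies of a fixed subgraph in $F$-free graphs. \textit{European J. Combin.} 82 (2019), 103001.

\bibitem{MQ} J. Ma and Y. Qiu. Some sharp results on the generalized Tur\'an numbers. \textit{European J. Combin.} 84 (2020), 103026.

\bibitem{P} O. Pikhurko. Exact computation of the hypergraph Tur\'an function for expanded complete 2-graphs. \textit{J. Combin. Theory Ser. B} 103 (2013), 220--225.

\bibitem{S} M. Simonovits. Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions. \textit{Discrete Math.} 7 (1974), 349--376.

\bibitem{X} C. Xu. Approximating Tur\'an numbers by balanced product graphs. arXiv:2611.40283.

\bibitem{Z} A. A. Zykov. On some properties of linear complexes. \textit{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
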